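\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pF}{p_{\mathrm{Fuj}}}
\newcommand{\qs}{q_{\mathrm{sc}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp criteria for convolution nonlinearities]
{Sharp solvability criteria and lifespan for parabolic problems with convolution nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

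\begin{abstract}
We study the equation
\[
u_t+(-\Delta)^{\frac\beta2}u=\K*|u|^p,\qquad x\in\R^n,\ t>0,
\]
with $\beta\in(0,2]$, $p>1$ and a nonnegative kernel $\K$. For the Riesz kernel of order $\alpha$, Fino and Torebek showed that the Fujita exponent is $\pF=(n+\beta)/(n-\alpha)$.

We replace this exponent by a necessary and sufficient condition on the kernel. For radially nonincreasing $\K$, all small data in $L^1\cap L^\infty$ give global solutions if and only if $p>1+\beta/n$ and $\int_{|x|>1}\K^p|x|^\beta dx<\infty$. Nontrivial local solutions exist if and only if $\int_{|x|>1}\K^pdx<\infty$. In particular, the Riesz problem has no nontrivial local solution, of any sign, when $p\le n/(n-\alpha)$, which answers a question of Fino and Torebek.

We also prove matching upper and lower bounds for the lifespan of small solutions. For the Riesz kernel we compute $\lim_{\eps\to0}\eps^{p(p-1)}\log T_\eps$ at $p=\pF$, and for $p>\pF$ we characterize, up to a constant factor, the nonnegative data that give global solutions.
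\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with local and global solvability of the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t+(-\Delta)^{\frac\beta2}u=\K*|u|^p,&\qquad x\in\R^n,\ t>0,\\[2mm]
u(0,x)=u_0(x),&\qquad x\in\R^n,
\end{array}\right.
\end{equation}
where $n\ge1$, $\beta\in(0,2]$, $p>1$, and $\K$ is a nonzero nonnegative Radon measure on $\R^n$. Data and solutions are real and may change sign. The main example, which we call the \emph{Riesz case}, is
\[
\K*f=I_\alpha f=c_{n,\alpha}\,|x|^{\alpha-n}*f,\qquad
c_{n,\alpha}=\frac{\Gamma(\frac{n-\alpha}2)}{2^\alpha\pi^{n/2}\Gamma(\frac\alpha2)},\qquad 0<\alpha<n .
\]
In that case we write
\[
\pF=\frac{n+\beta}{n-\alpha},\qquad \qs=\frac{n(p-1)}{\alpha+\beta}.
\]

\subsection{Historical background}

\subsubsection{Local nonlinearities}
If $\K$ is the Dirac mass at the origin, then \eqref{P} is the usual semilinear heat equation. Positive global solutions exist exactly when $p>1+\beta/n$, by the work of Fujita \cite{Fuj}, Hayakawa \cite{Hay}, Sugitani \cite{Sug} and Kobayashi, Sirao and Tanaka \cite{KST}. For $\beta=2$, Pinsky \cite{Pin} showed that data of negative mass can give global solutions for every $p>1$. The lifespan of small positive solutions was found by Lee and Ni \cite{LN}; see \cite{IS} for a test function proof and \cite{MT} for fractional diffusion. Torebek \cite{Tor} treated data of size $\eps$ and zero mass, where the source creates a mass of order $\eps^p$ and the critical lifespan satisfies $\log T_\eps\asymp\eps^{-p(p-1)}$. The description of admissible data by duality goes back to Baras and Pierre \cite{BP}; for recent work based on parabolic capacities see Diebou and Phuc \cite{DP}.

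\subsubsection{Convolution nonlinearities}
Cazenave, Dickstein and Weissler \cite{CDW} found that a convolution in time can move the Fujita exponent away from the value suggested by scaling. In the Riesz case with $\beta=2$, Mitidieri and Pohozaev \cite{MP} excluded nontrivial global solutions when $p\le\pF$ and $\liminf_{R\to\infty}R^{-\alpha}\int_{|x|\le R}u_0\ge0$. Sources of the form $(\K*|u|^p)|u|^q$ were studied by Filippucci and Ghergu \cite{FG}. Tang, Duong and Phan \cite{TDP} considered the damped wave equation with source $I_\alpha(|u|^p)$ and slowly decaying data.

The closest work is that of Fino and Torebek \cite{FT}. In the Riesz case they proved local existence for $p>n/(n-\alpha)$, and their main result \cite[Theorem~1.4]{FT} is the following:
\begin{itemize}
\item[(i)] if $n/(n-\alpha)<p\le\pF$, then every nonzero $u_0\ge0$ in $L^1\cap L^\infty$ leads to blow-up in finite time;
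\item[(ii)] if $p>\pF$, then bounded data that are small in $L^{\qs}$ give bounded global solutions.
\end{itemize}
They also considered positive, continuous, locally integrable radial kernels with
\begin{equation}\label{FTclass}
\inf_{0<r<R}\K(r)=\K(R)\qquad\text{for all }R>R_0 .
\end{equation}
For these they excluded nontrivial nonnegative global solutions when
\begin{equation}\label{FTcond}
\limsup_{R\to\infty}\K(R)R^{\frac{n+\beta}p}>0,
\end{equation}
see \cite[Theorem~1.7]{FT}. Their existence results concern the Riesz kernel only.

\subsection{Motivation}
These results leave four questions.
\begin{description}
\item[Question 1] Does the Riesz problem have local solutions when $1<p\le n/(n-\alpha)$? This is stated as open in \cite[Remark~1.3]{FT}, where the restriction on $p$ is thought to be technical.
\item[Question 2] Which property of a general kernel separates blow-up from global existence, and does the sign of the solution matter?
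\item[Question 3] For $p>\pF$, what is the largest class of data that can replace $L^{\qs}$?
\item[Question 4] How long do small solutions live in the blow-up range?
\end{description}

\subsection{Main results}
Let $S(t)=e^{-t(-\Delta)^{\beta/2}}$, let $P_t$ be its kernel, and put
\[
\varphi(x)=(1+|x|)^{-n-\beta},\qquad L^1_\varphi=L^1(\R^n,\varphi\,dx),\qquad X=L^p(\R^n)\cap L^\infty(\R^n).
\]
An intersection of two spaces carries the larger of the two norms.

\begin{definition}\label{def}
Let $u_0\in L^1_\varphi$ and $0<T\le\infty$. A \textbf{mild solution} of \eqref{P} on $(0,T)$ is a function $u$ that lies in $L^1((0,T');L^1_\varphi)$ for all $T'<T$ and satisfies, almost everywhere,
\begin{equation}\label{mild}
u(t)=S(t)u_0+\cG(|u|^p)(t),\qquad \cG f(t):=\int_0^tS(t-s)(\K*f(s))\,ds .
\end{equation}
It is \textbf{global} if $T=\infty$, and \textbf{nontrivial} if it is not almost everywhere zero.
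\end{definition}

This class contains the mild solutions of \cite{FT}, and for $\beta<2$ also their weak solutions (Remark~\ref{weak}). With $B_r=\{|x|\le r\}$, set
\[
m(r)=\K(B_r),\qquad \kappa(r)=\frac{m(r)^p}{r^{n(p-1)}},
\]
and, for $\rho>0$ and $0<T\le\infty$,
\begin{equation}\label{W}
W_\rho(T)=\int_\rho^\infty\min\{r^\beta,T\}\,\kappa(r)\,\frac{dr}r,\qquad W(T)=W_1(T).
\end{equation}
The nonexistence results hold for every $\K$. For existence we assume that
\begin{equation}\label{H}\tag{H}
\K=\K_0+k\,dx,\qquad 0\le k(x)\le C_0\,\frac{m(C_0(1+|x|))}{(1+|x|)^n},
\end{equation}
for some finite measure $\K_0\ge0$ and some $C_0\ge1$. Finite measures satisfy \eqref{H}. So do all kernels \eqref{FTclass}, because for them $m(R)\ge|B_1|R^n\K(R)$ when $R>R_0$.

\begin{theorem}[Local solvability]\label{Tloc}\leavevmode
\begin{itemize}
\item[(i)] Assume \eqref{H} and $W(1)<\infty$. For each $u_0\in X$, problem \eqref{P} has a unique maximal mild solution $u\in L^\infty_{\rm loc}([0,T_{\max});X)$. If $T_{\max}<\infty$, then $\|u(t)\|_X\to\infty$ as $t\to T_{\max}$.
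\item[(ii)] If $W(1)=\infty$, then \eqref{P} has no nontrivial mild solution, for any $T>0$ and any $u_0\in L^1_\varphi$.
\end{itemize}
\end{theorem}

In the Riesz case $\kappa(r)=c\,r^{n-(n-\alpha)p}$, so $W(1)=\infty$ exactly when $p\le n/(n-\alpha)$. The answer to Question~1 is therefore negative.

\begin{theorem}[Fujita dichotomy]\label{Tfuj}\leavevmode
\begin{itemize}
\item[(i)] If $W(\infty)=\infty$ and $u_0\in L^1_\varphi$ satisfies
\begin{equation}\label{mass}
\liminf_{R\to\infty}\frac1{m(R)}\int_{B_R}u_0\,dx\ge0,
\end{equation}
then \eqref{P} has no nontrivial global mild solution.
\item[(ii)] If \eqref{H} holds, $W(\infty)<\infty$ and $\|u_0\|_{L^1\cap L^\infty}$ is small enough, then the solution of Theorem~\ref{Tloc} is global and bounded in $X$.
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(a)] For the kernels \eqref{FTclass} the two criteria read
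\begin{align*}
W(1)<\infty&\iff\int_1^\infty\K(r)^pr^{n-1}dr<\infty,\\
W(\infty)<\infty&\iff p>1+\frac\beta n\ \text{ and }\ \int_1^\infty\K(r)^pr^{n+\beta-1}dr<\infty .
\end{align*}
The forward implications follow from $m(r)\ge c\max\{1,r^n\K(r)\}$ for large $r$. The converse ones follow from Hardy's inequality
\[
\int_1^\infty\Big(\int_1^r\K(\lambda)\lambda^{n-1}d\lambda\Big)^pr^{-\delta}\frac{dr}r\le\Big(\frac p\delta\Big)^p\int_1^\infty(r^n\K(r))^pr^{-\delta}\frac{dr}r\qquad(\delta>0)
\]
with $\delta=n(p-1)$ and $\delta=n(p-1)-\beta$.
\item[(b)] Condition \eqref{FTcond} implies $W(\infty)=\infty$, but not conversely. For $\K(r)=r^{\alpha-n}\log^{-b}(e+r)$ and $p=\pF$, condition \eqref{FTcond} means $b\le0$, while the exact range of nonexistence is $b\le1/p$. For $\K(r)=e^{-r}$, condition \eqref{FTcond} never holds, while the Fujita exponent is $1+\beta/n$.
\item[(c)] If $\K(\R^n)=\infty$, every $u_0\in L^1$ satisfies \eqref{mass}. Thus in the Riesz case with $n/(n-\alpha)<p\le\pF$, every nonzero datum in $L^1\cap L^\infty$ leads to blow-up, even a negative one. For $\beta=2$ the nonexistence statement is that of \cite{MP}. For $\beta<2$ it removes the sign assumption of \cite{FT}.
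\item[(d)] Hypothesis \eqref{H} cannot be dropped. For $\K=\sum_{j\ge1}(\delta_{2^je_1}+\delta_{-2^je_1})$ we have $W(1)<\infty$. However, by \eqref{mild}, a solution with $0\le u_0\not\equiv0$ would be bounded below on the balls $2^je_1+B_1$ during some time interval, uniformly in $j$. This forces $\K*u^p=\infty$ on $B_1$.
\end{itemize}
\end{remark}

We turn to Question~3. For $z=(t,x)\in\R^{1+n}$ let $|z|=\max\{|t|^{1/\beta},|x|\}$, and put $p'=p/(p-1)$ and
\[
\cI f(z)=\frac1{n-\alpha}\int_{\R^{1+n}}\frac{f(z')}{|z-z'|^{n-\alpha}}\,dz' .
\]
We measure the data in the norm given by
\[
\|u_0\|_*^p=\sup\Big\{\int_0^\infty\!\!\int_{\R^n}|S(t)u_0|^p(\cI f)^{p'}dx\,dt\ :\ f\ge0,\ \|f\|_{L^{p'}(\R^{1+n})}\le1\Big\}.
\]

\begin{theorem}[Optimal class of data]\label{Tdata}
Consider the Riesz case with $p>\pF$, and let $u_0\in L^1_\varphi$. There are positive constants $c_*,C_*,C$, depending only on $n,\alpha,\beta,p$, such that:
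\begin{itemize}
\item[(i)] if $\|u_0\|_*\le c_*$, then \eqref{P} has a global mild solution, which is bounded if $u_0$ is bounded;
\item[(ii)] if $u_0\ge0$ and \eqref{P} has a global mild solution, then $\|u_0\|_*\le C_*$;
\item[(iii)] $\|u_0\|_*\le C\|u_0\|_{L^{\qs,\infty}}$.
\end{itemize}
\end{theorem}

Parts (i) and (iii) contain the global existence result of \cite{FT}. They also cover $|u_0|\le\eps|x|^{-(\alpha+\beta)/(p-1)}$, the decay rate left between \cite[Remark~1.5(c)]{FT} and \cite[Theorem~1.9(ii)]{FT}. By (ii), for nonnegative data only the constant in (i) can be improved.

Finally, let $T_\eps$ be the time $T_{\max}$ for $u_0=\eps\psi$, and put
\[
A(T)=\int_0^T(1+t)^{-\frac{n(p-1)}\beta}dt .
\]

\begin{theorem}[Lifespan]\label{Tlife}
Assume \eqref{H} and $W(1)<\infty=W(\infty)$, and let $0\ne\psi\in L^1\cap L^\infty$.
\begin{itemize}
\item[(i)] Suppose that {\rm(a)} $p>1+\beta/n$, or {\rm(b)} $\int\psi>0$, or {\rm(c)} $\K$ is a Riesz kernel and $\int\psi\ne0$. Then, as $\eps\to0$,
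\begin{equation}\label{law}
A(T_\eps)^{p-1}\,W(T_\eps)\asymp\eps^{-p(p-1)} .
\end{equation}
\item[(ii)] In the Riesz case with $p=\pF$,
\begin{equation}\label{limit}
\lim_{\eps\to0}\eps^{p(p-1)}\log T_\eps=\frac1{(p-1)\|I_\alpha P_1\|_p^p}\Big(\int_0^\infty\|S(t)\psi\|_p^p\,dt\Big)^{1-p}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In the Riesz case with $n/(n-\alpha)<p<\pF$, formula \eqref{law} becomes
\[
T_\eps\asymp\begin{cases}
\eps^{-\frac{\beta(p-1)}{\alpha+\beta-n(p-1)}},&p<1+\beta/n,\\[1mm]
\big(\eps^p\log\frac1\eps\big)^{-\frac{\beta(p-1)}{\alpha p}},&p=1+\beta/n,\\[1mm]
\eps^{-\frac{\beta p(p-1)}{n+\beta-(n-\alpha)p}},&p>1+\beta/n .
\end{cases}
\]
Only the first rate is the one predicted by scaling. In the third range, and in \eqref{limit}, blow-up is driven by the quantity $\iint|u|^p\asymp\eps^p$, a mechanism similar to that of \cite{Tor}. For the Dirac kernel, \eqref{law} is the Lee--Ni law. When $p\le1+\beta/n$ and neither (b) nor (c) holds, we prove only the lower bound in \eqref{law}.
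\end{remark}

Theorems \ref{Tloc}, \ref{Tfuj}, \ref{Tdata} and \ref{Tlife} address Questions 1--4 in this order. The nonexistence results and the upper lifespan bounds all rest on Lemma~\ref{iter}, which combines a Hardy inequality in the radius with an iteration in time and radius. Its ingredients have precedents: weights like $\varphi$ appear in \cite{BV}, integration over the scale of a test function in \cite{IS}, and the slicing of time in \cite{AKT}. The proof of Theorem~\ref{Tdata} adapts the trace inequality method of Maz'ya and Verbitsky \cite{MV}, Verbitsky and Wheeden \cite{VW} and Kalton and Verbitsky \cite{KV} to a kernel that is one-sided in time.

\section{Preliminaries}

The kernel $P_t(x)=t^{-n/\beta}P_1(t^{-1/\beta}x)$ is positive, continuous and radially nonincreasing. It has integral one, and $P_1\le C\varphi$ (see \cite{BG} for $\beta<2$). By Young's inequality,
\begin{equation}\label{decay}
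\|S(t)f\|_X\le C(1+t)^{-\frac n{\beta p'}}\|f\|_{L^1\cap L^\infty}.
\end{equation}
In the Riesz case, $\cG$ is the space-time convolution with $G(t,x)=I_\alpha P_t(x)$, $t>0$. This function is continuous, and
\begin{equation}\label{G}
G(t,x)=t^{-\frac{n-\alpha}\beta}G(1,t^{-1/\beta}x)\asymp(t^{1/\beta}+|x|)^{\alpha-n},
\end{equation}
because $c\mathbf 1_{B_1}\le P_1\le C\varphi$. We write
\[
\varphi_r(x)=\varphi(x/r),\qquad\av f_r=\int_{\R^n}f\varphi_r\,dx,\qquad\widetilde m(r)=\int_{\R^n}\varphi_r\,d\K .
\]
The weights $\varphi_r$ increase with $r$ and are mutually comparable. Also $\widetilde m(r)>0$ and $\widetilde m(r)\ge2^{-n-\beta}m(r)$. In the next three lemmas the constants depend only on $n,\beta,p$.

\begin{lemma}\label{weight}
There are $c_0,C>0$ such that, for $0\le t\le r^\beta$ and measurable $f\ge0$,
\[
c_0\varphi_r\le S(t)\varphi_r\le C\varphi_r,\qquad\av{S(t)(\K*f)}_r\ge c_0\,\widetilde m(r)\av f_r .
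\]
\end{lemma}

\begin{proof}
For the first assertion we may take $r=1$, by scaling. Since $\varphi(x+y)\ge\varphi(x)\varphi(y)$, we have $S(t)\varphi\ge\varphi\int P_t\varphi\ge c_0\varphi$ with $c_0=\int P_1\varphi$. The upper bound is clear for $|x|\le2$. For $|x|>2$, split $\int P_t(y)\varphi(x-y)dy$ into two parts. Where $|y|\le|x|/2$ we have $\varphi(x-y)\le C\varphi(x)$, and elsewhere $P_t(y)\le Ct|y|^{-n-\beta}\le C\varphi(x)$. Finally,
\[
\av{S(t)(\K*f)}_r\ge c_0\iint f(x)\varphi_r(x+y)\,dx\,d\K(y)\ge c_0\,\widetilde m(r)\av f_r.\qedhere
\]
\end{proof}

\begin{lemma}[Hardy inequality]\label{hardy}
For measurable $h\ge0$ and $R>0$,
\[
\int_0^R\av h_r^p\,r^{-n(p-1)}\frac{dr}r\le C\av{h^p}_R .
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\min\{1,|x|\}^{\delta}$ with $\delta=n(p-1)/2$. The function $\chi^{-1/(p-1)}\varphi$ is integrable, so H\"older's inequality gives
\[
\av h_r^p\le Cr^{n(p-1)}\int h(x)^p(\chi\varphi)(x/r)\,dx .
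\]
It remains to note that
\[
\int_0^R(\chi\varphi)(x/r)\frac{dr}r=\int_{|x|/R}^\infty\frac{\min\{1,\lambda\}^\delta}{(1+\lambda)^{n+\beta}}\frac{d\lambda}\lambda\le C\varphi_R(x).\qedhere
\]
\end{proof}

\begin{lemma}[Iteration]\label{iter}
Let $0<T\le\infty$, $a,\rho>0$ and $\tau(r)=\min\{r^\beta,T\}$. Let $h\ge0$ be measurable on $(0,T)\times\R^n$, with $F(t,r):=\int_0^t\av{h(s)^p}_r\,ds$ finite for $t<T$. Suppose that
\begin{equation}\label{feedback}
\av{h(t)}_r\ge a\,m(r)F(t,r)\qquad\text{for all }r\ge\rho\text{ and a.e. }t\in(\tau(r)/2,\tau(r)).
\end{equation}
If $F_0:=F(\tau(\rho)/2,\rho)>0$, then $F_0^{p-1}W_\rho(T)\le Ca^{-p}$.
\end{lemma}

\begin{proof}
Fix $R>\rho$ so large that the finite number $\Lambda=\int_\rho^R\tau\kappa\,\frac{dr}r$ is positive. Choose $\rho=r_0<r_1<\dots<R$ with
\[
\int_{r_j}^{r_{j+1}}\tau(r)\kappa(r)\frac{dr}r=2^{-j-1}\Lambda .
\]
Put $\theta_j=\frac34-2^{-j-2}$ and $F_j=F(\theta_j\tau(r_j),r_j)$. Since $F$ is nondecreasing in both variables,
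\[
0<F_0\le F_j\le F(\tfrac34\tau(R),R)<\infty .
\]
If $r>r_j$ and $t>\theta_j\tau(r)$, then $F(t,r)\ge F_j$. Hence Lemma~\ref{hardy} and \eqref{feedback} give
\[
F_{j+1}\ge c\int_{r_j}^{r_{j+1}}\int_{\theta_j\tau(r)}^{\theta_{j+1}\tau(r)}\av{h(t)}_r^p\,r^{-n(p-1)}dt\,\frac{dr}r\ge c_1a^p\,4^{-j}\Lambda F_j^p .
\]
Take logarithms, multiply by $p^{-j-1}$ and sum over $j\ge0$. Since $p^{-j}\log F_j\to0$, we obtain
\[
0\ge\log F_0+\frac{\log(c_1a^p\Lambda)}{p-1}-\frac{\log4}{(p-1)^2}.
\]
Thus $F_0^{p-1}\Lambda\le Ca^{-p}$, and we let $R\to\infty$.
\end{proof}

\begin{remark}\label{weak}
A weak solution in the sense of \cite[Definition~1.6]{FT} is mild if $u_0$ and $u$ have the integrability required in Definition~\ref{def}. Indeed, take $0\le\xi\in C_c^\infty((0,T)\times\R^n)$ and $\zeta(t)=\int_t^TS(s-t)\xi(s)ds$. By Lemma~\ref{weight}, $\zeta$ and its derivatives are $O(\varphi)$. For standard cutoffs $\chi_R\uparrow1$ we therefore have $|(-\Delta)^{\beta/2}(\chi_R\zeta)|\le C\varphi$, uniformly in $R\ge1$. Testing with $\chi_R\zeta$, and using monotone and dominated convergence, gives \eqref{mild} tested against $\xi$. For $\beta<2$ the integrability of $u$ is already needed for the weak formulation to make sense. For $\beta=2$ it is a growth restriction.
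\end{remark}

\section{Local existence}

\begin{lemma}\label{lin}
Assume \eqref{H} and $W(1)<\infty$, and put
\[
g(t)=\Big(\int_{\max\{1,t^{1/\beta}\}}^\infty\kappa(\lambda)\frac{d\lambda}\lambda\Big)^{1/p}.
\]
Then $g^p\le W(1)$, $\int_0^Tg^p\,dt=W(T)$, and
\[
\|S(t)(\K*f)\|_X\le C_1\,g(t)\|f\|_{L^1\cap L^\infty},\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
The first claim is obvious and the second is Tonelli's theorem. Let $r=\max\{1,t^{1/\beta}\}$. As $m$ is nondecreasing,
\begin{equation}\label{kap}
\kappa(\lambda)\le C\int_\lambda^{2\lambda}\kappa(s)\frac{ds}s\le Cg(t)^p\qquad\text{for }\lambda\ge r .
\end{equation}
Taking $\lambda=R_1r$, where $R_1\ge1$ and $m(R_1)>0$, we also get $r^{-n/p'}\le Cg(t)$.

Write $\K=\K'+k'dx$ with $k'=k\mathbf 1_{\{|x|>r\}}$. The measure $\K'$ has mass at most $C+m(r)$. By \eqref{decay} its contribution is at most
\[
C(1+m(r))r^{-n/p'}\|f\|_{L^1\cap L^\infty}\le Cg(t)\|f\|_{L^1\cap L^\infty}.
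\]
By \eqref{H}, $k(x)^p\le C\lambda^{-n}\kappa(\lambda)$ with $\lambda=C_0(1+|x|)$. Integration in polar coordinates and \eqref{kap} give $\|k'\|_X\le Cg(t)$. Hence $\|S(t)(k'*f)\|_X\le Cg(t)\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tloc}-(i)]
By H\"older's inequality,
\[
\big\||u|^p-|\tilde u|^p\big\|_{L^1\cap L^\infty}\le p\big(\|u\|_X^{p-1}+\|\tilde u\|_X^{p-1}\big)\|u-\tilde u\|_X .
\]
So Lemma~\ref{lin} with $t=0$ shows that $u\mapsto\K*|u|^p$ is Lipschitz on bounded subsets of $X$. Also $S(t)$ is a contraction on $X$. If $\|u_0\|_X\le R$ and $T=cR^{1-p}$ with $c$ small, the right side of \eqref{mild} is therefore a strict contraction of the ball of radius $2R$ in $L^\infty((0,T);X)$. Uniqueness follows from Gronwall's lemma. The existence time depends only on $R$, which gives the maximal solution and the blow-up alternative.
\end{proof}

Since $t\mapsto P_t$ is continuous from $(0,\infty)$ to $L^1$, the function $\cG(|u|^p)$ belongs to $C([0,T_{\max});X)$. This will be used in Section~\ref{Slife}.

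\section{Blow-up}

From now on, for a mild solution $u$ on $(0,T)$, we write
\[
F(t,r)=\int_0^t\av{|u(s)|^p}_r\,ds,\qquad\tau(r)=\min\{r^\beta,T\}.
\]

\begin{proposition}\label{apriori}
Let $u$ be a nontrivial mild solution on $(0,T)$. Then $\widetilde m(r)$ and $F(t,r)$ are finite for all $r>0$ and $t<T$. Let $\rho>0$ be such that $F_0=F(\tau(\rho)/2,\rho)>0$ and
\begin{equation}\label{defect}
\av{S(t)u_0}_r\ge-\frac{c_0}2\,\widetilde m(r)F_0\qquad\text{for all }r\ge\rho,\ 0<t\le r^\beta .
\end{equation}
Then
\[
F_0^{p-1}\,W_\rho(T)\le C(n,\beta,p).
\]
\end{proposition}

\begin{proof}
By \eqref{mild} and Lemma~\ref{weight}, for a.e. $t<\tau(r)$,
\[
\av{u(t)}_r\ge\av{S(t)u_0}_r+c_0\,\widetilde m(r)F(t,r),
\]
and both brackets are finite. Taking $r$ large, and recalling that $\widetilde m>0$ and $F\not\equiv0$, we get the finiteness claims. If $r\ge\rho$ and $t>\tau(r)/2$, then $F(t,r)\ge F_0$. By \eqref{defect}, the function $h=|u|$ then satisfies \eqref{feedback} with $a=2^{-n-\beta-1}c_0$, and Lemma~\ref{iter} applies.
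\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfuj}-(i)]
Suppose that $u$ is a nontrivial global mild solution. There is $f_0>0$ with $F(\rho^\beta/2,\rho)\ge f_0$ for all large $\rho$. Let $\eta>0$. By \eqref{mass} there is $R_\eta$ such that $\int_{B_\lambda}u_0\ge-\eta\,m(\lambda)$ for $\lambda\ge R_\eta$.

For $t\le r^\beta$ put $\zeta=S(t)\varphi_r$. As a convolution of radially nonincreasing functions, $\zeta$ is radially nonincreasing. It vanishes at infinity and has Lipschitz constant at most $(n+\beta)/r$. Writing $\zeta(x)=\int_{|x|}^\infty|\zeta'(\lambda)|d\lambda$ and using Lemma~\ref{weight}, we find
\begin{align*}
\av{S(t)u_0}_r&=\int_0^\infty|\zeta'(\lambda)|\int_{B_\lambda}u_0\,dx\,d\lambda\\
&\ge-\frac{(n+\beta)R_\eta}r\|u_0\|_{L^1(B_{R_\eta})}-\eta\int\zeta\,d\K\ \ge\ -\frac{C_\eta}r-C\eta\,\widetilde m(r).
\end{align*}
Fix $\eta$ with $C\eta\le c_0f_0/4$. Since $\widetilde m(r)\ge\widetilde m(1)>0$ for $r\ge1$, condition \eqref{defect} holds for large $\rho$. Proposition~\ref{apriori} gives $W_\rho(\infty)<\infty$, which contradicts $W(\infty)=\infty$.
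\end{proof}

\section{Nonexistence}

To avoid any condition on $u_0$, we apply Lemma~\ref{iter} on time intervals that grow in both directions from an interior time.

\begin{proof}[Proof of Theorem \ref{Tloc}-(ii)]
Let $u$ be a nontrivial mild solution on $(0,T)$. Choose $t_0$ and $b\in(0,\frac12]$ such that $[t_0-b,t_0+b]\subset(0,T)$ and $u$ is nontrivial on $(t_0-b/2,t_0+b/2)$. By \eqref{mild} and the semigroup property, for a.e. $s\in(0,b)$,
\[
u(t_0+s)-S(2s)u(t_0-s)=\int_{t_0-s}^{t_0+s}S(t_0+s-t)(\K*|u(t)|^p)\,dt .
\]
Set $h(s)=(|u(t_0+s)|^p+|u(t_0-s)|^p)^{1/p}$. For $r\ge1$ we have $2s\le r^\beta$. Integrating the identity against $\varphi_r$ and applying Lemma~\ref{weight} on both sides, we obtain
\[
C\av{h(s)}_r\ge c_0\,\widetilde m(r)\int_{t_0-s}^{t_0+s}\av{|u(t)|^p}_r\,dt=c_0\,\widetilde m(r)\int_0^s\av{h(t)^p}_r\,dt .
\]
The last integral is finite by Proposition~\ref{apriori}, and it is positive for $s=b/2$. Lemma~\ref{iter}, with $b$ in place of $T$ and with $\rho=1$, gives $W_1(b)<\infty$. But $W_1(b)=bW(1)=\infty$, a contradiction.
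\end{proof}

\section{Global existence}

\subsection{General kernels}

\begin{lemma}\label{long}
Assume \eqref{H} and $W(1)<\infty$. There is $\mu_0>0$ with the following property. Let $\eps=\|u_0\|_{L^1\cap L^\infty}>0$, let $0<T\le\infty$, and suppose that
\[
\mu:=\eps^{p(p-1)}A(T)^{p-1}W(T)\le\mu_0 .
\]
Then the solution of Theorem~\ref{Tloc} exists and is bounded in $X$ on $[0,T)$, and $v=u-S(t)u_0$ satisfies
\begin{equation}\label{vsmall}
\int_0^T\|v(t)\|_X^p\,dt\le C\mu\,\eps^pA(T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{decay}, $\|S(\cdot)u_0\|_{L^p((0,T);X)}\le y_0:=C\eps A(T)^{1/p}$. By Lemma~\ref{lin},
\begin{equation}\label{volt}
\|v(t)\|_X\le C_1\int_0^tg(t-s)\|u(s)\|_X^p\,ds .
\end{equation}
For $t<\min\{T,T_{\max}\}$ let $y(t)=\|u\|_{L^p((0,t);X)}$. Young's inequality in time gives
\[
\|v\|_{L^p((0,t);X)}\le C_1W(T)^{1/p}y(t)^p,\qquad y(t)\le y_0+C_1W(T)^{1/p}y(t)^p .
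\]
If $\mu_0$ is small, then $2^pC_1W(T)^{1/p}y_0^{p-1}<1$. Since $y$ is continuous and $y(0)=0$, it follows that $y<2y_0$. As $g$ is bounded, \eqref{volt} now bounds $\|u(t)\|_X$ uniformly, so $T_{\max}\ge T$. Finally, the left side of \eqref{vsmall} is at most $C_1^pW(T)(2y_0)^{p^2}=C\mu\,\eps^pA(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfuj}-(ii)]
Since $m(r)\ge c>0$ for large $r$, the condition $W(\infty)<\infty$ forces $n(p-1)>\beta$. Hence $A(\infty)<\infty$, and Lemma~\ref{long} applies with $T=\infty$.
\end{proof}

\subsection{The Riesz kernel}
Put $N=n+\beta$ and $\gamma=\alpha+\beta$, so that $p>\pF$ means $\gamma p'<N$. Let $D(z,r)=\{z':|z'-z|<r\}$, a cylinder of measure $cr^N$. We have $|z+z'|\le\Lambda\max\{|z|,|z'|\}$ with $\Lambda=\max\{2,2^{1/\beta}\}$. For $f\ge0$ and $r\ge0$ set
\[
\cI_rf(z)=\int_r^\infty\lambda^{\gamma-N}\Big(\int_{D(z,\lambda)}f\Big)\frac{d\lambda}\lambda,
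\]
so that $\cI_0=\cI$. If $z'\in D(z,r)$ and $\lambda\ge r$, then $D(z,\lambda)\subset D(z',\Lambda\lambda)$, and the same holds with $z$ and $z'$ exchanged. Therefore
\begin{equation}\label{geo}
\cI_rf(z)\le C\,\cI f(z'),\qquad\cI f(z')\le\cI(f\mathbf 1_{D(z,\Lambda r)})(z')+C\,\cI_rf(z)
\end{equation}
for $z'\in D(z,r)$. When $\cI_rf(z)<\infty$ and $q>1$, the chain rule gives
\begin{equation}\label{chain}
(\cI_rf(z))^q=q\int_r^\infty(\cI_\lambda f(z))^{q-1}\lambda^{\gamma-N}\Big(\int_{D(z,\lambda)}f\Big)\frac{d\lambda}\lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tdata}]
We may assume $u_0\ne0$. Functions defined for $t>0$ are extended by zero.

\smallskip\noindent(i) {\it Step 1. A pointwise inequality.} This step follows \cite{MV,KV}. Put $\omega=|S(t)u_0|^p$, $L=\|u_0\|_*^p$ and $H=\cI\omega$. For $D=D(z,r)$ we have $\cI\mathbf 1_D\ge cr^\gamma$ on $D$. The definition of $L$ thus gives $\int_D\omega\le CLr^{N-\gamma p'}$, whence
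\begin{equation}\label{tail}
\cI_r\omega(z)\le CLr^{-\gamma/(p-1)} .
\end{equation}
For $f\ge0$, H\"older's inequality gives
\[
\int f\,\cI(\omega\mathbf 1_D)=\int_D\omega\,\cI f\le L^{1/p'}\|f\|_{p'}\Big(\int_D\omega\Big)^{1/p}.
\]
By duality, $\|\cI(\omega\mathbf 1_D)\|_p^p\le L^{p-1}\int_D\omega$. Together with \eqref{geo}, this yields
\begin{equation}\label{local}
\int_{D(z,r)}H^p\le CL^{p-1}\int_{D(z,\Lambda r)}\omega+Cr^N(\cI_r\omega(z))^p .
\end{equation}
In particular $\sup_z\int_{D(z,1)}H^p<\infty$, so $H\in L^1((0,T');L^1_\varphi)$ for all finite $T'$. By \eqref{chain}, Tonelli's theorem and \eqref{tail},
\[
\int_0^\infty r^\gamma(\cI_r\omega(z))^p\frac{dr}r=\frac p\gamma\int_0^\infty\lambda^\gamma(\cI_\lambda\omega(z))^{p-1}\lambda^{\gamma-N}\Big(\int_{D(z,\lambda)}\omega\Big)\frac{d\lambda}\lambda\le CL^{p-1}H(z).
\]
Integrating \eqref{local} against $r^{\gamma-N}dr/r$, we conclude that
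\begin{equation}\label{point}
\cI(H^p)\le CL^{p-1}H .
\end{equation}

\noindent{\it Step 2. Fixed point.} By \eqref{G}, $\cG f\le C_2\,\cI f$ for $f\ge0$. Consider the set of measurable $v$ with $0\le v\le2^pC_2H$, with the complete metric $\|(v-\tilde v)/H\|_\infty$. Let $\Phi(v)=\cG(|S(t)u_0+v|^p)$. By \eqref{point},
\[
0\le\Phi(v)\le2^{p-1}C_2(1+CL^{p-1})H .
\]
H\"older's inequality gives $\cI(\omega^{1/p'}H)\le H^{1/p'}(\cI(H^p))^{1/p}\le CL^{1/p'}H$. Hence
\begin{align*}
|\Phi(v)-\Phi(\tilde v)|&\le C\,\cI(\omega^{1/p'}H+H^p)\,\|(v-\tilde v)/H\|_\infty\\
&\le C(L^{1/p'}+L^{p-1})H\,\|(v-\tilde v)/H\|_\infty .
\end{align*}
For small $L$, the map $\Phi$ has a fixed point $v$, and $u=S(t)u_0+v$ is a global mild solution. If $u_0$ is bounded, then $H\le C\|u_0\|_\infty^p+\cI_1\omega$ is bounded by \eqref{tail}, and so is $u$.

\smallskip\noindent(ii) Let $u$ be a global mild solution with $u_0\ge0$. Then $u\ge S(t)u_0>0$ and $u\ge\cG(u^p)$. Condition \eqref{defect} holds for every $\rho$, and $W_\rho(\infty)=c\rho^{N-(n-\alpha)p}$. Proposition~\ref{apriori} therefore gives
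\begin{equation}\label{morrey}
\int_{D(0,r)}u^p\le Cr^{N-\gamma p'},\qquad r>0 .
\end{equation}
Let $f\ge0$ be bounded with compact support, so that $\cI f\le C_f(1+|z|)^{\gamma-N}$. Summing over dyadic shells and using \eqref{morrey}, we see that
\[
J:=\int u^p(\cI f)^{p'}\le C_f\sum_{j\ge0}2^{-jN(p'-1)}<\infty .
\]
Let $Mf(z)$ be the supremum of the averages of $f$ over the cylinders $D(z',r)$ containing $z$. By the Hardy--Littlewood maximal theorem for these cylinders \cite[Chapter~I]{St}, $\|Mf\|_{p'}\le C\|f\|_{p'}$. Put $h=Mf\cdot(\cI f)^{p'-1}$. By \eqref{geo},
\[
(\cI_\lambda f(z))^{p'-1}\int_{D(z,\lambda)}f\le C\lambda^Nh(z')\qquad\text{for all }z'\in D(z,\lambda).
\]
We average this inequality over the later half $D(z,\lambda)\cap\{t'>t\}$ of the cylinder only, and insert the result in \eqref{chain} with $r=0$ and $q=p'$. In view of \eqref{G},
\[
(\cI f(z))^{p'}\le C\int_{t'>t}\frac{h(z')}{|z'-z|^{n-\alpha}}dz'\le C\int_{t'>t}G(z'-z)h(z')\,dz' .
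\]
Multiplying by $u(z)^p$ and integrating, we get
\[
J\le C\int h\,\cG(u^p)\le C\int Mf\cdot(\cI f)^{p'-1}u\le C\|f\|_{p'}J^{1/p}.
\]
Thus $J\le C\|f\|_{p'}^{p'}$, with $C$ independent of $f$ and $u$. Monotone convergence extends this to all $f\ge0$. Since $0\le S(t)u_0\le u$, part (ii) follows.

\smallskip\noindent(iii) Let $q=\qs>1$ and $\|u_0\|_{L^{q,\infty}}=1$. Then $\|S(t)u_0\|_{L^{q,\infty}}\le C$ and $\|S(t)u_0\|_\infty\le Ct^{-n/(\beta q)}$. So the set $\{(t,x):|S(t)u_0|>\lambda\}$ has measure at most $C\lambda^{-q}\lambda^{-\beta q/n}$. This means that $\|\omega\|_{L^{a,\infty}}\le C$ with $a=N/(\gamma p')>1$.

The kernel of $\cI$ belongs to $L^{N/(N-\gamma),\infty}(\R^{1+n})$. By O'Neil's convolution inequality \cite{ON}, $\cI$ maps $L^{p'}$ boundedly into $L^{d,p'}$, where $1/d=1/p'-\gamma/N$. Since $d/p'=a'$, we get $\|(\cI f)^{p'}\|_{L^{a',1}}\le C\|f\|_{p'}^{p'}$. H\"older's inequality in Lorentz spaces completes the proof.
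\end{proof}

\section{Lifespan estimates}\label{Slife}

After rescaling $\eps$, we may assume $\|\psi\|_{L^1\cap L^\infty}=1$. Then $|\av{S(t)u_0}_r|\le\eps$ for all $t$ and $r$. We write $v=u-S(t)u_0\ge0$. Constants may depend on $\psi$ and $\K$, but not on $\eps$.

\begin{proof}[Proof of Theorem \ref{Tlife}-(i)]
Lemma~\ref{long} and the blow-up alternative show that $T_\eps\to\infty$ and that $\eps^{p(p-1)}A(T_\eps)^{p-1}W(T_\eps)>\mu_0$. For the reverse bound we use Proposition~\ref{apriori} with $T=T_\eps$.

\smallskip\noindent{\it Case} (a). Here $W(\infty)=\infty$ forces $m(r)\to\infty$. By \eqref{vsmall} with $T=1$, we have $F(\frac12,1)\ge c\eps^p$ for small $\eps$. Let
\[
\rho=\min\{r\ge1:m(r)\ge L\eps^{1-p}\}.
\]
If the constant $L$ is large, then \eqref{defect} holds, and so $W_\rho(T_\eps)\le C\eps^{-p(p-1)}$. Moreover,
\[
W(T_\eps)-W_\rho(T_\eps)\le(L\eps^{1-p})^p\int_1^\infty r^{\beta-n(p-1)}\frac{dr}r\le C\eps^{-p(p-1)} .
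\]
Since $A$ is bounded, \eqref{law} follows.

\smallskip
In the other two cases we may assume $p\le1+\beta/n$, and $T_\eps<\infty$ by Theorem~\ref{Tfuj}. For $t\le r^\beta$, the function $\zeta=S(t)\varphi_r$ satisfies $\zeta(0)\ge c_0$ and $|\zeta(x)-\zeta(0)|\le\min\{1,(n+\beta)|x|/r\}$. By dominated convergence there is $\rho_0\ge1$ such that
\[
\operatorname{sgn}\Big(\int\psi\Big)\av{S(t)u_0}_r\ge c\eps\qquad\text{for }r\ge\rho_0,\ t\le r^\beta .
\]
For $h=|S(t)u_0|$ and $2\rho_0\le\rho\le T_\eps^{1/\beta}$, Lemma~\ref{hardy} now gives
\begin{equation}\label{seed}
\int_0^{\rho^\beta/2}\av{h(t)^p}_\rho\,dt\ge c\eps^p\int_{\rho_0}^\rho r^{\beta-n(p-1)}\frac{dr}r\ge c\eps^pA(\rho^\beta).
\end{equation}

\noindent{\it Case} (b). Since $u\ge S(t)u_0$, estimate \eqref{seed} also holds for $h=|u|$. Condition \eqref{defect} holds for $\rho\ge\rho_0$. Thus
\[
A(\rho^\beta)^{p-1}W_\rho(T_\eps)\le C\eps^{-p(p-1)},\qquad2\rho_0\le\rho\le T_\eps^{1/\beta}.
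\]
If $p<1+\beta/n$, take $\rho^\beta=T_\eps$. The monotonicity of $m$ gives
\[
W(T_\eps)-W_\rho(T_\eps)\le CT_\eps\kappa(\rho)\le CW_\rho(T_\eps).
\]
If $p=1+\beta/n$, take $\rho^\beta=T_\eps^{1/2}$. Then $A(\rho^\beta)\asymp A(T_\eps)$, and
\[
W(T_\eps)-W_\rho(T_\eps)=\int_1^\rho m^p\frac{dr}r\le\int_\rho^{\rho^2}m^p\frac{dr}r\le W_\rho(T_\eps).
\]
In both cases \eqref{law} follows.

\smallskip\noindent{\it Case} (c). Now $m(r)=cr^\alpha$, and $W(T)\asymp T^{\sigma/\beta}$ for $T\ge1$, where $\sigma=n+\beta-(n-\alpha)p\in(0,\beta)$. For a fixed $\mu\le\mu_0$, define $T_0=R^\beta$ by
\[
\eps^{p(p-1)}A(T_0)^{p-1}W(T_0)=\mu .
\]
Then $T_0<T_\eps$, and $T_0\to\infty$ as $\eps\to0$. If $\mu$ is small enough, \eqref{seed} and \eqref{vsmall} give $F(T_0/2,R)\ge c\eps^pA(T_0)$. Since $W(T_0)\le CA(T_0)m(R)^p$, the definition of $T_0$ gives $m(R)\eps^pA(T_0)\ge c\eps$. Hence \eqref{defect} holds for $\rho=LR$ with a large constant $L$, and
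\[
W_\rho(T_\eps)\le C(\eps^pA(T_0))^{1-p}\le CT_0^{\sigma/\beta}.
\]
Either $T_\eps\le\rho^\beta$, or the left side is at least $cT_\eps^{\sigma/\beta}$. In both cases $T_\eps\le CT_0$, which proves \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlife}-(ii)]
Note that $p=\pF>1+\beta/n$, so $T_\eps<\infty$ by part (i). Put
\[
\Gamma=\|G(1)\|_p^p,\qquad E=\int_0^\infty\|S(t)\psi\|_p^p\,dt,\qquad\ell=\frac{E^{1-p}}{(p-1)\Gamma},\qquad Y(t)=\int_0^t\|u(s)\|_p^p\,ds .
\]
By \eqref{G}, $\|G(t)\|_p^p=\Gamma/t$. Let $t_1=\exp(\eps^{-p(p-1)/2})$. Since $W(T)\asymp\log T$ for large $T$, Lemma~\ref{long} gives
\begin{equation}\label{start}
t_1<T_\eps,\qquad\int_0^{t_1}\|v\|_p^p\,dt=o(\eps^p),\qquad Y(t_1)=(E+o(1))\eps^p .
\end{equation}
Fix $L>E$ and let $T^*=\sup\{t<T_\eps:Y(t)\le L\eps^p\}$, so that $T^*>t_1$ for small $\eps$. Below, $o$ and $O$ refer to $\eps\to0$ with the other parameters fixed, and they are uniform in $t$.

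\smallskip\noindent{\it Step 1. Bounds up to $T^*$.} For $0<\eta<1$, split the integral defining $v$ at $s=\eta t$. This gives
\begin{equation}\label{split}
t^{1/p}\|v(t)\|_p\le\Big(\frac\Gamma{1-\eta}\Big)^{1/p}Y(t)+C_\eta\sup_{\eta t\le s\le t}s\|u(s)\|_p^p .
\end{equation}
Since $G(t)\le C$ for $t\ge1$ and $\|I_\alpha f\|_\infty\le C(\|f\|_1+\|f\|_\infty)$, we also have
\[
\|v(t)\|_\infty\le CY(t)+C\sup_{s\le t}\|u(s)\|_\infty^p .
\]
The function $Z(t)=\sup_{s\le t}(s^{1/p}\|v(s)\|_p+\|v(s)\|_\infty)$ is continuous and vanishes at $0$. By \eqref{decay} and the last two estimates, $Z\le C_L\eps^p+CZ^p$ on $[0,T^*)$. Hence $Z=O(\eps^p)$ there. The blow-up alternative then shows that $T^*<T_\eps$ and $Y(T^*)=L\eps^p$.

For $t\ge\eta t_1$, estimate \eqref{decay} gives $t^{1/p}\|S(t)u_0\|_p=o(\eps^p)$, because $t_1$ grows faster than any power of $1/\eps$. Consequently
\begin{equation}\label{slow}
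tY'(t)=t\|u(t)\|_p^p=O(\eps^{p^2}),\qquad\eta t_1\le t\le T^* .
\end{equation}

\noindent{\it Step 2. Lower bound.} By \eqref{start}--\eqref{slow}, we have $tY'\le(\frac\Gamma{1-\eta}+o(1))Y^p$ on $[t_1,T^*]$. Integrating, and then letting $\eta\to0$, we find
\begin{equation}\label{low}
\liminf_{\eps\to0}\eps^{p(p-1)}\log T^*\ge\frac{E^{1-p}-L^{1-p}}{(p-1)\Gamma}.
\end{equation}
As $L$ is arbitrary, $\liminf\eps^{p(p-1)}\log T_\eps\ge\ell$.

\smallskip\noindent{\it Step 3. The reverse differential inequality.} Let $0<\eta<1/2$, and set
\[
\widetilde Y(t)=\int_0^t\int_{|x|\le\Lambda s^{1/\beta}}|u|^p\,dx\,ds .
\]
By \eqref{start} we can fix $\Lambda\ge1$ so that $\int_{B_\Lambda}G(1,x)^pdx\ge(1-\eta)\Gamma$ and $\widetilde Y(t_1)\ge(1-\eta)E\eps^p$ for small $\eps$. Since $G$ is positive, continuous and self-similar, there is $\theta\in(0,1)$ such that
\[
G(t-s,x-y)\ge(1-\eta)G(t,x)\quad\text{for }0<s\le\theta t,\ |y|\le\Lambda s^{1/\beta},\ |x|\le\Lambda t^{1/\beta}.
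\]
By \eqref{low}, $T^*>t_1/\theta$ for small $\eps$. Let $t_1/\theta\le t\le T^*$ and $|x|\le\Lambda t^{1/\beta}$. Then
\[
v(t,x)\ge(1-\eta)\widetilde Y(\theta t)G(t,x),\qquad|S(t)u_0(x)|\le C\eps t^{-n/\beta}=o(\eps^p)G(t,x).
\]
By \eqref{slow}, $\widetilde Y(t)-\widetilde Y(\theta t)=o(\eps^p)$. So $u(t,x)\ge(1-2\eta)\widetilde Y(t)G(t,x)$ for small $\eps$, and
\[
t\widetilde Y'\ge\Gamma_\eta\widetilde Y^p\quad\text{on }[t_1/\theta,T^*],\qquad\Gamma_\eta=(1-2\eta)^{p+1}\Gamma .
\]
Integration gives
\begin{equation}\label{up}
\eps^{p(p-1)}\Big(\widetilde Y(T^*)^{1-p}+(p-1)\Gamma_\eta\log T^*\Big)\le((1-\eta)E)^{1-p}+o(1).
\end{equation}
Since $T^*$ does not depend on $\eta$, it follows that $\limsup\eps^{p(p-1)}\log T^*\le\ell$. Combining \eqref{up} with \eqref{low}, we can also fix $\eta$, depending on $L$, so that
\[
\limsup_{\eps\to0}\eps^{p(p-1)}\widetilde Y(T^*)^{1-p}\le2L^{1-p}.
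\]

\noindent{\it Step 4. The time after $T^*$.} Put $\rho=\Lambda(2T^*)^{1/\beta}$, and suppose that $T_\eps>\rho^\beta$. Then $F(\rho^\beta/2,\rho)\ge2^{-n-\beta}\widetilde Y(T^*)$. Condition \eqref{defect} holds for small $\eps$, since $m(\rho)\eps^{p-1}\to\infty$. As $W_\rho(T_\eps)\ge c\log(T_\eps/\rho^\beta)$, Proposition~\ref{apriori} gives
\[
\log T_\eps\le\log(2\Lambda^\beta T^*)+C\,\widetilde Y(T^*)^{1-p},
\]
with $C$ independent of $L$ and $\eta$. This inequality is trivial if $T_\eps\le\rho^\beta$. Therefore
\[
\limsup_{\eps\to0}\eps^{p(p-1)}\log T_\eps\le\ell+2CL^{1-p}.
\]
Letting $L\to\infty$ proves \eqref{limit}.
\end{proof}

\end{document}
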